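\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,a4wide}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{result}{Result}
\newcommand{\pr}{\partial}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}

\title[Spherical Photon Orbits in Closed Form]{Spherical Photon Orbits of a 5D Myers-Perry Black Hole in Closed Form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all spherical photon orbits of a subextremal five-dimensional Myers-Perry black hole with two arbitrary spins. They are exactly the geodesics of an elementary Finsler metric on the three-sphere, with coordinate time as arclength. We give closed formulas for their radii and conserved quantities, and show that every intermediate latitude carries exactly four orbits of constant latitude. For unequal spins we prove that an orbit is determined up to symmetry by its two precession angles, which classifies the closed orbits of varying latitude. Finally, we obtain the exact capture region and mean capture cross-section for photons and for massive particles.
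\end{abstract}

\maketitle

\section{Introduction}

Light can circle a Schwarzschild black hole at only one radius, and it does so along great circles. The trapped light rays are therefore described by a very simple system, the geodesic flow of a round sphere. Rotation spreads these rays over a range of radii and makes them precess. Each of them still keeps a fixed coordinate radius, and together they mark the threshold between capture and escape.

For the Kerr black hole, orbits of constant radius go back to Wilkins \cite{W72} in the timelike case, and the null case was surveyed by Teo \cite{T03}. The set that they form in phase space was described in \cite{D15,CJ19}. Gralla and Lupsasca \cite{GL20} encoded the edge of the shadow in a support function, and Xue \cite{X20} studied the twist condition on the precession which is needed in KAM theory.

The geodesic equations of the five-dimensional Myers-Perry black hole \cite{MP86} were separated in \cite{FS03} and integrated with elliptic functions in \cite{DKLR14}. Bugden \cite{B18} found necessary conditions for spherical photon orbits, computed the radii of the equatorial and polar ones, and obtained further examples numerically. Light rings were also studied in \cite{BCGM20,TT22}. The instability of the orbits, left open in \cite{B18}, is now known: radially bound motion was excluded in \cite{N24}, and Peters \cite{P26} proved that the trapping is normally hyperbolic throughout the subextremal range. Explicit descriptions have been harder to find. Novo, Cunha and Herdeiro \cite{NCH24} obtained the photon region and the three-dimensional shadow, or hypershadow, when the two spins are equal. For general spins, Gooding and Frolov \cite{GF08} reduced the capture threshold to a discriminant equation, which they treated perturbatively and numerically. The singly rotating hypershadow was computed by ray tracing in \cite{Y25}.

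Our purpose is to solve this problem explicitly for all subextremal spins $a,b$, and to use the solution to classify the motion. In units where the mass parameter is one, we show that the spherical photon orbits are the geodesics of the Finsler metric
\begin{align}
\label{finsler}
dt = d\ell+\sqrt{(d\ell+\beta_+)(d\ell+\beta_-)},\qquad
\beta_\pm=(a\pm b)\left(\sin^2\theta\,d\phi\pm\cos^2\theta\,d\psi\right),
\end{align}
where $d\ell$ is the line element of the unit three-sphere. Section \ref{sec:EOM} sets up the equations. In Section \ref{sec:spherical} we find necessary and sufficient conditions for a spherical orbit, derive (\ref{finsler}), and count the orbits of constant latitude. In Section \ref{sec:closed} we prove a global twist property for unequal spins and apply it to closed orbits. Section \ref{sec:capture} gives the exact solution of the capture problem of \cite{GF08}, and Section \ref{sec:summary} collects our conclusions.

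\section{Equations of Motion}
\label{sec:EOM}

We use the conventions of \cite{FS03,B18}, with $x=r^2$ and with the mass parameter $\mu$ scaled to one. The metric is
\begin{align*}
ds^2&=-dt^2+\frac{1}{\rho^2}\left[dt+a\sin^2\theta\,d\phi+b\cos^2\theta\,d\psi\right]^2+\frac{\rho^2}{4\Delta}dx^2+\rho^2d\theta^2\\
&\qquad+(x+a^2)\sin^2\theta\,d\phi^2+(x+b^2)\cos^2\theta\,d\psi^2,
\end{align*}
where $\rho^2=x+a^2\cos^2\theta+b^2\sin^2\theta$ and $\Delta=(x+a^2)(x+b^2)-x$. By reflecting and exchanging the two planes of rotation we may take $a\geq b\geq0$. We assume throughout that the black hole is subextremal, $a+b<1$, and we write
\begin{align*}
k_\pm=a\pm b,\qquad \epsilon_\pm=\sqrt{1-k_\pm^2},\qquad \kappa=a^2-b^2,\qquad
x_0=\tfrac12(1-a^2-b^2),\qquad \delta=\tfrac12\epsilon_+\epsilon_-.
\end{align*}
With $\xi=x-x_0$ we have $\Delta=\xi^2-\delta^2$. Its roots are $x_\pm=x_0\pm\delta=\frac14(\epsilon_-\pm\epsilon_+)^2$, and we work in the exterior $x>x_+$.

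The angles describe a point $q=(\sin\theta\,e^{i\phi},\cos\theta\,e^{i\psi})$ of $S^3$, with $0\leq\theta\leq\frac\pi2$. Norms and dot products will always refer to the round metric on $S^3$. Let $p_t=-E$, $p_\phi=\Phi$ and $p_\psi=\Psi$. We regard the angular part of the momentum as a vector $y\in T_qS^3$, so that
\begin{align*}
\Phi=y\cdot\pr_\phi,\qquad \Psi=y\cdot\pr_\psi,\qquad
|y|^2=p_\theta^2+\frac{\Phi^2}{\sin^2\theta}+\frac{\Psi^2}{\cos^2\theta}.
\end{align*}
At $\theta=0,\frac\pi2$ the term of the form $0/0$ is omitted, and $p_\theta^2$ stands for the rest of $|y|^2$.

For a particle of mass $m$, the separation of variables of \cite{FS03} reads
\begin{align}
\label{ham}
\rho^2\left(g^{\mu\nu}p_\mu p_\nu+m^2\right)=4\Delta p_x^2+K-V=0,
\end{align}
where
\begin{align*}
K&=|y|^2-(E^2-m^2)(a^2\cos^2\theta+b^2\sin^2\theta),\\
V&=(E^2-m^2)x+\kappa\left(\frac{\Phi^2}{x+a^2}-\frac{\Psi^2}{x+b^2}\right)+\frac{(x+a^2)(x+b^2)}{\Delta}\cE^2,\qquad
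\cE=E+\frac{a\Phi}{x+a^2}+\frac{b\Psi}{x+b^2}.
\end{align*}
One half of (\ref{ham}) is a Hamiltonian for the motion in the parameter $\sigma$, which is related to the affine parameter by $d\lambda=\rho^2d\sigma$. The quantity $K$ is conserved, and $(dx/d\sigma)^2=4\cX$ with $\cX=\Delta(V-K)$. Multiplying out gives
\begin{align}
\label{cubic}
\cX=\Delta\left[(E^2-m^2)x+E^2-K\right]+U_+U_-\,\xi+\tfrac14\left(\epsilon_-^2U_+^2+\epsilon_+^2U_-^2\right),\qquad
U_\pm=E+k_\pm(\Phi\pm\Psi).
\end{align}
In particular,
\begin{align}
\label{horizons}
\cX(x_\pm)=\tfrac14(\epsilon_-U_+\pm\epsilon_+U_-)^2\geq0.
\end{align}

A spherical orbit is one that sits at a multiple root of $\cX$ in the exterior. No spherical photon orbit has $E=0$. Indeed, in that case $K=|y|^2$, and $y=0$ would make the whole momentum vanish. So $\cX$ would be a negative multiple of a square, and negative at $x_+$, against (\ref{horizons}). After rescaling the affine parameter, and reversing it if necessary, we can therefore assume
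\begin{align*}
E^2-m^2=1,\qquad E\geq1.
\end{align*}
Photons have $E=1$. We keep $E$ general until the end of Section \ref{subsec:momenta}, since $E=1/v$ describes a massive particle with speed $v$ at infinity.

\section{Conditions for spherical orbits}
\label{sec:spherical}

\subsection{The geodesic equation for $x$}
\label{subsec:x}

The function $\cX$ is now a monic cubic. If it has a multiple root in the exterior, then by (\ref{horizons}) its remaining root is at most $x_-$. Hence \emph{a spherical orbit has $\cX\geq0$ throughout the exterior}. This also recovers the known radial instability \cite{N24,P26}.

The behaviour of $\cX$ depends on the sign of
\begin{align*}
P=\tfrac12(\epsilon_-U_++\epsilon_+U_-)=\sqrt{x_+}\,\cE(x_+).
\end{align*}
Suppose first that $P\leq0$. Since $\cE\to E>0$ at infinity, $\cE$ vanishes at some $x_1\geq x_+$. We have the identity
\begin{align*}
V-K=\rho^2(1-\Sigma)-p_\theta^2+\frac{(x+a^2)(x+b^2)}{\Delta}\cE^2,\qquad
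\Sigma=\frac{\Phi^2}{(x+a^2)\sin^2\theta}+\frac{\Psi^2}{(x+b^2)\cos^2\theta}.
\end{align*}
At $x_1$ the Cauchy-Schwarz inequality gives
\begin{align*}
1\leq E^2\leq\left(\frac{a^2\sin^2\theta}{x_1+a^2}+\frac{b^2\cos^2\theta}{x_1+b^2}\right)\Sigma<\Sigma.
\end{align*}
Also $\cE^2/\Delta\to0$ as $x$ decreases to $x_1$, even when $x_1=x_+$. Thus \emph{if $P\leq0$, then $\cX$ is negative somewhere in the exterior}.

To locate the multiple roots we avoid the discriminant and introduce an auxiliary variable $\tau$.\footnote{This step was suggested by the transformations of the radial wave equation used in proofs of mode stability \cite{W89,CPWZ22}, and by the two equivalent forms of the $SU(2)$ Seiberg-Witten curve with two flavours. Neither is needed below.} Put
\begin{align*}
A=a\cosh\tau+b\sinh\tau,\qquad B=b\cosh\tau+a\sinh\tau,\qquad R=E+\cosh\tau,
\end{align*}
so that $A^2-B^2=\kappa$, and define
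\begin{align}
\label{L}
\begin{split}
L(\tau)&=E^2+x_0+U_+e^\tau+U_-e^{-\tau}+\tfrac14\left(\epsilon_+^2e^{2\tau}+\epsilon_-^2e^{-2\tau}\right)\\
&=R^2+2A\Phi+2B\Psi-A^2-b^2.
\end{split}
\end{align}
Since $L\to\infty$ as $\tau\to\pm\infty$, we can set
\begin{align*}
K_c(\Phi,\Psi)=\min_\tau L(\tau).
\end{align*}
This is a minimum of affine functions of $(\Phi,\Psi)$, so it is concave and continuous.

Let $\tau$ be any critical point of $L$, and write $\alpha_\pm=\frac12\epsilon_\pm^2e^{\pm2\tau}$, so that $\alpha_+\alpha_-=\delta^2$. The equation $L'=0$ allows us to define
\begin{align*}
\xi_c=U_+e^\tau+\alpha_+=U_-e^{-\tau}+\alpha_-,\qquad \xi_3=-\tfrac12(\alpha_++\alpha_-)\leq-\delta.
\end{align*}
Eliminating $U_\pm$, we find
\begin{gather*}
L-E^2-x_0=2\xi_c+\xi_3,\qquad U_+U_-=\xi_c^2+2\xi_c\xi_3+\delta^2,\\
\tfrac14\left(\epsilon_-^2U_+^2+\epsilon_+^2U_-^2\right)=-\xi_c^2\xi_3-\delta^2(2\xi_c+\xi_3).
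\end{gather*}
With $x_c=x_0+\xi_c$ and $x_3=x_0+\xi_3\leq x_-$, equation (\ref{cubic}) becomes
\begin{align}
\label{factor}
\cX=(x-x_c)^2(x-x_3)+\left(L(\tau)-K\right)\Delta.
\end{align}
The same substitution gives
\begin{align}
\label{PL}
2P=\left(\epsilon_+e^\tau+\epsilon_-e^{-\tau}\right)(x_c-x_+),\qquad L''(\tau)=2(x_c-x_3).
\end{align}
Averaging the two expressions for $\xi_c$, and using $\alpha_++\alpha_-=\cosh2\tau-A^2-B^2$, we also have
\begin{align}
\label{roots}
x_c=R\cosh\tau+A\Phi+B\Psi-A^2-b^2,\qquad x_3=A^2-a^2-\sinh^2\tau.
\end{align}

If $P>0$, then (\ref{PL}) shows that every critical point has $x_c>x_+$ and $L''>0$. The critical point is then unique and is the minimum of $L$. In this region $\tau$ and $K_c$ are analytic in $(\Phi,\Psi)$, and
\begin{align}
\label{dK}
dK_c=2A\,d\Phi+2B\,d\Psi,\qquad \operatorname{Hess}K_c=-\frac{4}{L''}\left(B\,d\Phi+A\,d\Psi\right)^2.
\end{align}

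\subsection{The allowed momenta}
\label{subsec:momenta}

Fix $q\in S^3$. Let $h_\pm=\pr_\phi\pm\pr_\psi$ be the two Hopf vector fields, which have unit length, and let
\begin{align*}
c(\tau)=A\,\pr_\phi+B\,\pr_\psi=\tfrac12\left(k_+e^\tau h_++k_-e^{-\tau}h_-\right).
\end{align*}
Since $|c|^2=A^2-\kappa\cos^2\theta$ and $K=|y|^2-b^2-\kappa\cos^2\theta$, the second line of (\ref{L}) says that
\begin{align}
\label{ball}
L(\tau)-K=R^2-|y-c(\tau)|^2.
\end{align}
The momenta with $K\leq K_c$ therefore form an intersection of round balls,
\begin{align}
\label{body}
C_q=\bigcap_{\tau\in\mathbb R}\left\{y:\ |y-c(\tau)|\leq E+\cosh\tau\right\}.
\end{align}
This set is compact and convex, and its boundary is given by $K=K_c$. It contains every $y$ with $|y|\leq1$ in its interior, because $|c|<\cosh\tau$.

By (\ref{ball}), the equations $L(\tau)=K$ and $L'(\tau)=0$ hold precisely when $y=c+Rn$ for a unit vector $n$ with $n\cdot c'+\sinh\tau=0$. In terms of the positive numbers
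\begin{align*}
f_\pm=1+k_\pm\,n\cdot h_\pm,\qquad \gamma=\sqrt{f_+f_-},
\end{align*}
the last condition is $e^\tau f_+=e^{-\tau}f_-$. Each $n$ thus gives exactly one solution,
\begin{align}
\label{param}
e^{2\tau}=\frac{f_-}{f_+},\qquad y=c(\tau)+Rn,
\end{align}
and for this solution $\cosh\tau+n\cdot c=\gamma$. By (\ref{roots}), the value of $\rho^2$ at $x=x_c$ is
\begin{align}
\label{rho}
x_c+b^2+\kappa\cos^2\theta=R\cosh\tau+c\cdot(y-c)=R\gamma=\tfrac12\left(\sqrt{f_+}+\sqrt{f_-}\right)^2+(E-1)\gamma.
\end{align}

We must check that this radius lies outside the horizon. Write $f_\pm=(1-k_\pm)+\frac12k_\pm|n+h_\pm|^2$. The triangle inequality in the plane gives
\begin{align*}
\left(\sqrt{f_+}+\sqrt{f_-}\right)^2\geq\left(\sqrt{1-k_+}+\sqrt{1-k_-}\right)^2+\tfrac12\left(\sqrt{k_+}\,|n+h_+|+\sqrt{k_-}\,|n+h_-|\right)^2.
\end{align*}
Since $k_\pm\geq\kappa$, the last term is at least $\frac12\kappa|h_+-h_-|^2=2\kappa\cos^2\theta$. With $g_\pm=\sqrt{(1\pm a)^2-b^2}$ we obtain
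\begin{align}
\label{lower}
x_c\geq1-a-b^2+g_-=x_++\tfrac12g_-(g_-+2-g_+)>x_+,
\end{align}
where we used $g_+g_-=2\delta$ and $g_+<2$.

It follows from (\ref{PL}) that $P>0$ at every solution (\ref{param}), so that $\tau$ is the minimum of $L$ and $y\in\pr C_q$. Conversely, every point of $\pr C_q$ satisfies $L=K$ and $L'=0$ at a minimum of $L$. Hence $n\mapsto y$ is a bijection from the unit sphere onto $\pr C_q$. As $P$ is affine in $y$, it is positive on all of $C_q$. Combining this with (\ref{factor}) and with our discussion of $P\leq0$, there are exactly three possibilities:
\begin{itemize}
\item If $y$ is in the interior of $C_q$, then $\cX>0$ for all $x\geq x_+$.
\item If $y\in\pr C_q$, then $\cX=(x-x_c)^2(x-x_3)$ with $x_3\leq x_-<x_+<x_c$.
\item If $y\notin C_q$, then $\cX<0$ somewhere in the exterior.
\end{itemize}
Only the second case gives a spherical orbit. Note also that $n$ is the outward normal at $y$ of a ball containing $C_q$. The support function of $C_q$ is therefore
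\begin{align}
\label{support}
\max_{y\in C_q}n\cdot y=n\cdot c+R=E+\sqrt{f_+f_-}.
\end{align}

For photons, (\ref{rho}) and $f_\pm\leq1+k_\pm$ give $x_c\leq1+a-b^2+g_+$. This bound and (\ref{lower}) are attained at $\theta=\frac\pi2$, $n=\pm\pr_\phi$, and all values in between occur because the space of pairs $(q,n)$ is connected. We have arrived at the following classification, in which $(n_0,n_1,n_2)$ are the orthonormal components of $n$ along $\theta,\phi,\psi$.

\begin{result}
\label{res:class}
The spherical photon orbits through a given angular position correspond bijectively to unit vectors $n$. Put $f_\pm=1+(a\pm b)(n_1\sin\theta\pm n_2\cos\theta)$, $e^{2\tau}=f_-/f_+$ and $R=1+\cosh\tau$. Then the orbit has
\begin{gather*}
x=\tfrac12\left(\sqrt{f_+}+\sqrt{f_-}\right)^2-a^2\cos^2\theta-b^2\sin^2\theta,\qquad K=L(\tau),\\
p_\theta=Rn_0,\qquad \Phi=A\sin^2\theta+Rn_1\sin\theta,\qquad \Psi=B\cos^2\theta+Rn_2\cos\theta.
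\end{gather*}
A spherical photon orbit of radius $x$ exists if and only if
\begin{align*}
1-a-b^2+\sqrt{(1-a)^2-b^2}\ \leq\ x\ \leq\ 1+a-b^2+\sqrt{(1+a)^2-b^2}.
\end{align*}
\end{result}

The choices $n=\pm\pr_\phi$ at $\theta=\frac\pi2$ and $n=\pm\pr_\psi$ at $\theta=0$ reproduce the four circular orbits of \cite{B18}.

\subsection{Rewriting the geodesic equations}
\label{subsec:finsler}

From here until the end of Section \ref{sec:closed} we take $E=1$. When $P>0$, equation (\ref{factor}) shows that $K_c$ is the minimum of $V$ over the exterior, attained at $x_c$. The derivatives of $V$ with respect to $\Phi$ and $\Psi$ at $x_c$ are therefore those of $K_c$. Consequently the angular motion on a spherical orbit is the flow of the Hamiltonian $G=\frac12(K-K_c)$ on $T^*S^3$, restricted to the level $G=0$. By (\ref{dK}),
\begin{align}
\label{flow}
\frac{dq}{d\sigma}=y-c=Rn,\qquad\text{and in particular}\qquad
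\frac{d\phi}{d\sigma}=\frac{\Phi}{\sin^2\theta}-A,\quad \frac{d\psi}{d\sigma}=\frac{\Psi}{\cos^2\theta}-B.
\end{align}
Here $\tau$, $A$, $B$ and $R$ are constant along the orbit.

On $\pr C_q$ the gradient of $G$ in $y$ is $Rn\neq0$, and its Hessian in $y$ is at least the identity, since $K_c$ is concave. So $\pr C_q$ is analytic and has positive principal curvatures. Its support function, extended homogeneously, is
\begin{align*}
F(w)=|w|+\sqrt{(|w|+k_+h_+\cdot w)(|w|+k_-h_-\cdot w)}.
\end{align*}
Thus $F$ is a strongly convex Finsler metric, and $\{G=0\}$ is its unit cosphere bundle. Two Hamiltonians with the same regular level set, both increasing outwards, have the same oriented trajectories on it. The curves $q(\sigma)$ are therefore exactly the geodesics of $F$. Finally, the null condition $p_\mu\,dx^\mu/d\sigma=0$ gives $dt/d\sigma=y\cdot Rn=F(dq/d\sigma)$.

\begin{result}
\label{res:finsler}
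The spherical photon orbits, projected to $S^3$ and parametrised by $t$, are exactly the unit speed geodesics of the Finsler metric (\ref{finsler}).
\end{result}

By the Hopf-Rinow theorem, any angular position can then be reached from any other along a spherical photon orbit, and the least coordinate time required is the Finsler distance.

\subsection{A note on orbits of constant latitude}
\label{subsec:latitude}

An orbit with constant $\theta=\frac\pi4$ was found numerically in \cite{B18}. We can now count all such orbits. Fix $\theta\in(0,\frac\pi2)$ and put $u=\sin^2\theta$. The latitude stays constant precisely when $p_\theta=0$ and $\pr K/\pr\theta=0$, that is, when
\begin{align*}
y=X\pr_\phi+Y\pr_\psi,\qquad X^2-Y^2=\kappa,\qquad\text{where}\quad X=\frac{\Phi}{u},\quad Y=\frac{\Psi}{1-u}.
\end{align*}
This curve has four arms, one in each open quadrant. Each arm starts at $(\pm\sqrt\kappa,0)$, in the interior of $C_q$, and is unbounded, so it meets $\pr C_q$.

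To see that it does so only once, we show that $G$ increases at every crossing. The outward tangent to an arm is $(1/X,1/Y)$, and the derivative of $G$ in this direction is
\begin{align}
\label{cross}
u\,\frac{X-A}{X}+(1-u)\,\frac{Y-B}{Y}.
\end{align}
We have $|A|,|B|<R-1$, and $|X|$ and $|Y|$ differ by less than one. We claim that this implies
\begin{align}
\label{elementary}
\frac{X-A}{X}>\frac{(X-A)^2-R^2}{2|XY|}.
\end{align}
Changing the signs of $X$ and $A$ together, we may take $X>0$. With $Z=X-A$, the claim is $Z^2-R^2<2Z|Y|$, which is clear for $0\leq Z\leq R$. If $Z>R$, it follows from $Z-R<X-1<|Y|$ and $Z+R<2Z$. If $Z<0$, it follows from $R-|Z|>X+1>|Y|$ and $R+|Z|>2|Z|$.

The same argument gives (\ref{elementary}) with $(X,A)$ and $(Y,B)$ exchanged. At a crossing we have $u(X-A)^2+(1-u)(Y-B)^2=R^2$, so (\ref{cross}) is positive.

\begin{result}
\label{res:four}
For every $\theta\in(0,\frac\pi2)$ there are exactly four spherical photon orbits of constant latitude $\theta$, up to translations in $t,\phi,\psi$. There is one for each choice of the signs of $\Phi$ and $\Psi$.
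\end{result}

\section{Precession and closed orbits}
\label{sec:closed}

In this section the spins are unequal, so that $\kappa>0$.

\subsection{The geodesic equation for $\theta$}
\label{subsec:theta}

Let $\cD$ be the set of pairs $(\Phi,\Psi)$ that occur on spherical photon orbits. By Result \ref{res:class} it is compact and connected. With $K=K_c(\Phi,\Psi)$, the equation for $u=\sin^2\theta$ is $(du/d\sigma)^2=4Q$, where
\begin{align*}
Q=u(1-u)\Theta=\kappa(u-u_1)(u-u_2)(u-u_3),\qquad
\Theta=K_c+a^2-\kappa u-\frac{\Phi^2}{u}-\frac{\Psi^2}{1-u}.
\end{align*}
Let $\cD^\circ$ be the open subset of the plane on which $\Theta>0$ for some $u\in(0,1)$. Taking $p_\theta=\sqrt\Theta$ shows that $\cD^\circ\subset\cD$. It is dense in $\cD$, because pairs $(q,n)$ with $0<\theta<\frac\pi2$ and $n_0\neq0$ are dense.

At the point $u=(x_c+a^2)/\kappa>1$, the equation $V(x_c)=K_c$ gives $\Theta=(x_c+a^2)(x_c+b^2)\cE^2/\Delta\geq0$. Since $\Theta\to-\infty$ as $u\to\infty$, one root satisfies $u_3>1$. As $Q(0),Q(1)\leq0$, the other two roots lie in $[0,1]$ on $\cD^\circ$, and hence on $\cD$. Thus
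\begin{align*}
0\leq u_1\leq u_2\leq1<u_3,
\end{align*}
with $u_1<u_2$ exactly on $\cD^\circ$. The orbit oscillates over $[u_1,u_2]$, so it is determined by $(\Phi,\Psi)$ up to translations in $t,\phi,\psi$.

Choose an anticlockwise contour which surrounds $[0,1]$ and leaves $[u_3,\infty)$ outside. Let $S=\sqrt{-Q}$ be the branch which is positive on $(1,u_3)$. We define
\begin{align*}
J=\frac{1}{2\pi i}\oint\frac{S\,du}{u(u-1)},\qquad
T=\frac{1}{2\pi i}\oint\frac{du}{S},\qquad
\langle f\rangle=\frac{1}{2\pi iT}\oint\frac{f\,du}{S}.
\end{align*}
The functions $J$ and $T$ are real analytic on a neighbourhood of $\cD$, and $T>0$ on $\cD$. Shrinking the contour onto the real axis shows that $\pi T$ is the period of $u(\sigma)$ on $\cD^\circ$, and that
\begin{align}
\label{action}
J=|\Phi|+|\Psi|+\frac1\pi\int_{u_1}^{u_2}\frac{\sqrt Q\,du}{u(1-u)}\qquad\text{on }\cD.
\end{align}

Write $\omega_1=\Phi/u-A$ and $\omega_2=\Psi/(1-u)-B$ for the angular velocities in (\ref{flow}). By (\ref{dK}) we have $\pr_\Phi\Theta=-2\omega_1$ and $\pr_\Psi\Theta=-2\omega_2$, so that
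\begin{align}
\label{nu}
\nu=(\nu_1,\nu_2):=-\nabla J=T\left(\langle\omega_1\rangle,\langle\omega_2\rangle\right).
\end{align}
When $\Phi\Psi\neq0$, the poles at $u=0$ and $u=1$ contribute $-\sgn\Phi$ to $\nu_1$ and $-\sgn\Psi$ to $\nu_2$. During one period the azimuthal angles therefore advance by $\pi(\sgn\Phi+\nu_1)$ and $\pi(\sgn\Psi+\nu_2)$. By continuity, on every orbit the flow for a time $\pi T$ acts as the rotation
\begin{align}
\label{return}
(\phi,\psi)\mapsto(\phi+\pi+\pi\nu_1,\ \psi+\pi+\pi\nu_2).
\end{align}
For a great circle both advances are $\pi$ modulo $2\pi$, so $\pi\nu_1$ and $\pi\nu_2$ are the precession angles.

\subsection{Concavity of the action}
\label{subsec:concave}

We now show that the Hessian of $J$ is negative definite at every point of $\cD$. The idea is to reduce it to a quadratic form in three residues, which can be estimated without evaluating any elliptic integral.

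We begin with an algebraic identity. The equation $K_c=L(\tau)$ reads $\Theta=R^2-u\omega_1^2-(1-u)\omega_2^2$, and the equation $L'=0$ reads
\begin{align}
\label{line}
u\omega_1B+(1-u)\omega_2A=B\Phi+A\Psi-AB=-R\sinh\tau.
\end{align}
Put
\begin{align*}
\zeta=A\omega_1-B\omega_2=\frac{A\Phi}{u}-\frac{B\Psi}{1-u}-\kappa,\qquad
u_*=\frac{A^2-\sinh^2\tau}{\kappa}=\frac{x_3+a^2}{\kappa}.
\end{align*}
Since $uB^2+(1-u)A^2=A^2-\kappa u$, Lagrange's identity gives
\begin{align}
u(1-u)\zeta^2&=(R^2-\Theta)(A^2-\kappa u)-(B\Phi+A\Psi-AB)^2\label{lag1}\\
&=\kappa R^2(u_*-u)-\Theta\,(A^2-\kappa u).\label{lag2}
\end{align}
At $u=u_2$ this shows that $u_*\geq u_2$, first for $\Phi\Psi\neq0$ and then on all of $\cD$ by continuity. Define
\begin{align*}
d_1=u_*-u_1,\qquad d_2=u_*-u_2,\qquad d_3=u_3-u_*.
\end{align*}
The sums of the roots of $Q$ and of $\cX$ are given by $\kappa(u_1+u_2+u_3)=K_c+2a^2-b^2$ and $2x_c+x_3=K_c-a^2-b^2$. Together with (\ref{PL}), these yield
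\begin{align}
\label{gap}
\kappa(d_3-d_1-d_2)=2(x_c-x_3)=L''>0.
\end{align}
In particular, $L''\leq\kappa d_3$ and $d_1d_2\leq\frac14d_3^2$.

Call a point of $\cD^\circ$ generic if $\Phi\Psi\tau\neq0$, $u_*\neq1$ and $u_*\neq u_2$. Such points are dense, for the following reason. By (\ref{line}), the level sets of $\tau$ are pieces of straight lines with direction $(A,-B)$. The equation $u_*=1$ means $B=\pm\sinh\tau$, which holds for at most two values of $\tau$. So the first two conditions remove finitely many lines. Off these lines, $u_*=u_2$ requires $0<u_*<1$ and $\zeta(u_*)=0$. This happens at most once on each level line, since the derivative of $\zeta(u_*)$ along it is $A^2/u_*+B^2/(1-u_*)>0$.

At a generic point, vary $(\Phi,\Psi)$ along the line $(\Phi+sv_1,\Psi+sv_2)$, and put $\chi=Bv_1+Av_2$. Subscripts $s$ denote derivatives at $s=0$, and primes on $\Theta$ and $Q$ denote derivatives in $u$. From (\ref{dK}) we have $\Theta_s=-2(\omega_1v_1+\omega_2v_2)$ and
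\begin{align*}
\frac{J_{ss}}{T}=\left\langle\frac{\Theta_{ss}}{2}-\frac{\Theta_s^2}{4\Theta}\right\rangle
=-\frac{2\chi^2}{L''}-\left\langle\frac{v_1^2}{u}+\frac{v_2^2}{1-u}+\frac{\Theta_s^2}{4\Theta}\right\rangle.
\end{align*}
The rational function in the last bracket vanishes at infinity, and its poles at $0$ and $1$ cancel. It is therefore the sum of its simple poles at the $u_i$, where it has residues $\Theta_s^2/(4\Theta')$. Moreover, $\oint d\left(S/(u-u_i)\right)=0$ gives
\begin{align*}
\left\langle\frac{1}{u-u_i}\right\rangle=\frac{\kappa(\bar u-u_i)}{Q'(u_i)},\qquad \bar u=\langle u\rangle.
\end{align*}
Let $m_i$ be the value of $\zeta\Theta_s/\Theta'$ at $u_i$. By (\ref{lag2}), $m_i^2=\kappa R^2(u_*-u_i)\Theta_s^2/(\Theta'Q')$ at that point. Hence
\begin{align}
\label{hess}
-\frac{4R^2}{T}J_{ss}=\frac{\bar u-u_1}{d_1}m_1^2-\frac{u_2-\bar u}{d_2}m_2^2+\frac{u_3-\bar u}{d_3}m_3^2+\frac{8R^2\chi^2}{L''}.
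\end{align}

Only the second term has the wrong sign. To control it we need two relations among the $m_i$. Consider
\begin{align*}
M(u)=\frac{\zeta\Theta_s}{\Theta}-2\left(\frac{Av_1}{u}-\frac{Bv_2}{1-u}\right).
\end{align*}
Its poles at $0$ and $1$ cancel, and so do its terms of order $1/u$ at infinity. It follows that
\begin{align}
\label{rel1}
M(u)=\sum_{i=1}^3\frac{m_i}{u-u_i},\qquad m_1+m_2+m_3=0.
\end{align}
Next, (\ref{lag1}) holds for all $\Phi,\Psi,\tau$ if $\Theta$ is computed with $L(\tau)$ in place of $K_c$. We differentiate it in $s$ at fixed $\tau$, which produces the same $\Theta_s$ because $L'=0$. Combining the outcome with (\ref{line}) and (\ref{lag2}) gives
\begin{align*}
u(1-u)\zeta M=\kappa R^2(u_*-u)\frac{\Theta_s}{\Theta}-2R\chi\sinh\tau.
\end{align*}
We square this at $u=u_*$, where (\ref{lag2}) reduces to $u(1-u)\zeta^2=-\Theta\sinh^2\tau$. With $M_*=M(u_*)$, the result is
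\begin{align}
\label{rel2}
4R^2\chi^2=-Q(u_*)M_*^2=\kappa d_1d_2d_3M_*^2.
\end{align}

We can now estimate (\ref{hess}). The number $\bar u$ is the mean of $u$ over $[u_1,u_2]$ with weight $Q^{-1/2}$. This weight is a function symmetric about the midpoint times the increasing function $(u_3-u)^{-1/2}$, so $\frac12(u_1+u_2)\leq\bar u\leq u_2$. The first two terms of (\ref{hess}) are therefore at least
\begin{align*}
\frac{d_1-d_2}{2}\left(\frac{m_1^2}{d_1}-\frac{m_2^2}{d_2}\right)
&=\frac12(m_1+m_2)^2-\frac{d_1d_2}{2}\left(\frac{m_1}{d_1}+\frac{m_2}{d_2}\right)^2\\
&=\frac12m_3^2-\frac{d_1d_2}{2}\left(M_*+\frac{m_3}{d_3}\right)^2
\ \geq\ \frac14m_3^2-d_1d_2M_*^2,
\end{align*}
by (\ref{rel1}) and (\ref{gap}). The third term is at least $m_3^2$. The fourth is at least $2d_1d_2M_*^2$, by (\ref{gap}) and (\ref{rel2}). Altogether,
\begin{align}
\label{bound}
-\frac{4R^2}{T}J_{ss}\geq\frac54m_3^2+\frac{4R^2\chi^2}{\kappa d_3}.
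\end{align}

Both sides of (\ref{bound}) are continuous on $\cD$, because $u_3>1$ is a simple root and $d_3>0$. The inequality therefore holds on all of $\cD$. If its right hand side vanishes, then $\chi=0$, so $(v_1,v_2)=w(A,-B)$ for some number $w$, and $\Theta_s=-2w\zeta$. Then $m_3=-2w\zeta(u_3)^2/\Theta'(u_3)$. But $\zeta(u_3)\neq0$ by (\ref{lag2}), so $w=0$. This proves that the Hessian of $J$ is negative definite.

\subsection{Closed orbits}
\label{subsec:closed}

To turn this into a global statement we need to know that $\cD$ is convex. Let $N$ be a small open disc about a point of $\cD$. The function $W=J-|\Phi|-|\Psi|$ is strictly concave on $N$, so the subset of $N$ on which $W>0$ is convex. By (\ref{action}), $W\geq0$ on $\cD$, with $W>0$ exactly on $\cD^\circ$. Hence $\cD^\circ\cap N$ is a non-empty open and closed part of that convex set, and must be all of it. Its closure in $N$, which is $\cD\cap N$, is then convex too.

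The Tietze-Nakajima theorem states that a closed, connected and locally convex subset of Euclidean space is convex (see \cite{BK10}). So $\cD$ is convex. Strict concavity gives $W>0$ on the open segment between any two of its points. It follows that $\cD$ is strictly convex, with interior $\cD^\circ$. The gradient of a strictly concave function on a convex set is injective, so $\nu$ is injective. Finally, on $\cD^\circ$ the least period of $u$ is $\pi T$, and (\ref{return}) shows that the orbit closes in space exactly when $\nu_1$ and $\nu_2$ are rational.

\begin{result}
\label{res:twist}
Let $a>b\geq0$. The angular momenta of the spherical photon orbits fill a compact, strictly convex region $\cD$, whose boundary consists of the orbits of constant latitude. The precession map $\nu$ is an analytic diffeomorphism of $\cD$ onto its image. In particular, up to translations in $t,\phi,\psi$, an orbit is determined by $\nu$, and the closed orbits of non-constant latitude correspond bijectively to the rational points in the interior of $\nu(\cD)$. Their angular momenta are dense in $\cD$.
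\end{result}

The assumption of unequal spins cannot be dropped. For $a=b$ both precession angles equal $-\pi A/\sqrt{K_c+a^2}$, which depends only on $\Phi+\Psi$.

As an example, take the equatorial orbit with $n=\eta\,\pr_\phi$, where $\eta=\pm1$. It has $u_1=u_2=1$, $\Phi=\eta(1+\gamma)$ and $B=-\eta\sinh\tau$. Then $1/T=\sqrt{\Phi^2-\kappa}=\sqrt{f_+}+\sqrt{f_-}$, and (\ref{nu}) gives $\nu_1=\eta(TR-1)$ and $\nu_2=-TB$. These simplify to
\begin{align*}
\nu_1\pm\nu_2=\eta\left(\frac{1}{\sqrt{1+\eta(a\pm b)}}-1\right).
\end{align*}
For $\eta=-1$ the precession grows without bound as the black hole approaches extremality.

\section{Capture of photons and massive particles}
\label{sec:capture}

\subsection{The capture region}

Consider a particle which arrives from infinity in the direction $q$ with speed $v\in(0,1]$, so that $E=1/v$. In our normalisation its impact vector is the limiting value of $y$; see equation (30) of \cite{GF08}. By the three cases listed in Section \ref{subsec:momenta}, it reaches the horizon exactly when $y$ lies in the interior of $C_q$. The capture region is therefore given by (\ref{body}), its boundary by (\ref{param}), and its support function by (\ref{support}). For $v=1$ it is the hypershadow, up to a reflection.

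The ball with $\tau=0$ in (\ref{body}) has the radius $1+1/v$ of the capture sphere of the non-rotating black hole. It coincides with $C_q$ only if $\sqrt{f_+f_-}=\frac12(f_++f_-)$ for every $n$, that is, if $k_+h_+=k_-h_-$ at $q$.

\begin{result}
\label{res:capture}
For all subextremal spins, and every direction and speed of incidence, the capture region is the interior of a strictly convex body with support function
\begin{align*}
\frac1v+\sqrt{(1+an_1\sin\theta+bn_2\cos\theta)^2-(bn_1\sin\theta+an_2\cos\theta)^2}.
\end{align*}
The region for speed $v$ is obtained from that for photons by moving its boundary outwards through the constant distance $1/v-1$. Its volume is at most $\frac{4\pi}{3}(1+1/v)^3$, with equality if and only if $b\sin\theta=a\cos\theta=0$.
\end{result}

\subsection{The mean cross-section}

The cross-section is the volume of $C_q$. It equals $\frac13\int_{S^2}(E+\gamma)R_1R_2\,dn$, where the principal radii $R_1,R_2$ are the eigenvalues on $n^\perp$ of the Hessian of the homogeneous support function. Let $\perp$ denote projection orthogonal to $n$. This Hessian is
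\begin{align*}
(E+\cosh\tau)\,\mathrm{Id}-\frac\gamma4\,z\otimes z,\qquad z=\frac{k_+h_+^\perp}{f_+}-\frac{k_-h_-^\perp}{f_-}.
\end{align*}
Using $k_\pm^2|h_\pm^\perp|^2=2f_\pm-f_\pm^2-\epsilon_\pm^2$, we find
\begin{align*}
R_1=E+\frac{f_++f_-}{2\gamma},\qquad
R_2=E+\frac\gamma2+\frac\gamma4\left(\frac{\epsilon_+^2}{f_+^2}+\frac{\epsilon_-^2}{f_-^2}\right)+\frac{\kappa\,h_+^\perp\cdot h_-^\perp}{2\gamma}.
\end{align*}

To average over $q$, regard $S^3$ as the unit quaternions. Then $h_+=iq$, $h_-=qi$, and $n=qe$ for a unit imaginary quaternion $e$. The vectors $e$ and $\bar qiq$ are independent and uniform on $S^2$. It follows that $n\cdot h_+=e\cdot\bar qiq$ and $n\cdot h_-=e\cdot i$ are independent and uniform on $[-1,1]$. The measure-preserving map $(q,e)\mapsto(qe,e)$ rotates $\bar qiq$ by $\pi$ about $e$. It fixes $f_\pm$ and reverses the sign of $h_+^\perp\cdot h_-^\perp$, so the last term of $R_2$ does not contribute to the mean.

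What remains is a sum of products of moments of $f_+$ and $f_-$. If $f$ is uniform on $[1-k,1+k]$ and $\epsilon=\sqrt{1-k^2}$, then the means of $f$, $f^{-1}$ and $f^{-2}$ are $1$, $k^{-1}\artanh k$ and $\epsilon^{-2}$. The means of $f^{-3/2}$, $f^{-1/2}$, $f^{1/2}$ and $f^{3/2}$ are $\sqrt{2/(1+\epsilon)}$ times
\begin{align*}
\frac1\epsilon,\qquad 1,\qquad \frac{2+\epsilon}{3},\qquad \frac{4+2\epsilon-\epsilon^2}{5},
\end{align*}
respectively. Substituting these values and collecting powers of $E$ gives our last result.

\begin{result}
\label{res:mean}
Let $\Lambda=\sqrt{(1+\epsilon_+)(1+\epsilon_-)}$. The capture cross-section, averaged over all directions of incidence, is
\begin{align*}
\frac{4\pi}{3}\Bigg[\frac{1}{v^3}+\frac{2(2+\epsilon_+)(2+\epsilon_-)}{3\Lambda\,v^2}
&+\frac{3}{8v}\left(6+\epsilon_+^2\frac{\artanh k_+}{k_+}+\epsilon_-^2\frac{\artanh k_-}{k_-}\right)\\
&+\frac{16+14(\epsilon_++\epsilon_-)+10\epsilon_+\epsilon_-+3(\epsilon_+^2+\epsilon_-^2)}{30\Lambda}\Bigg],
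\end{align*}
where $k^{-1}\artanh k$ is read as $1$ at $k=0$.
\end{result}

These formulas can be compared with the slow rotation expansions of \cite{GF08}. For photons, minimising (\ref{L}) to second order in the spins gives
\begin{align*}
K_c\approx4-a^2-b^2+2(a\Phi+b\Psi)-\tfrac12(b\Phi+a\Psi)^2,
\end{align*}
which is their equation (41). To the same order, Result \ref{res:mean} gives $\frac{32\pi}{3}\left(1-\frac18(a^2+b^2)\right)$, which is the average of their equation (47).

\section{Summary and Conclusions}
\label{sec:summary}

We have replaced the necessary conditions of \cite{B18} by an explicit parametrisation of all spherical photon orbits, valid for any two subextremal spins. The key step was to write the critical value of the separation constant as a minimum of affine functions of the angular momenta. This exhibits the critical momenta as the boundary of an intersection of round balls, and identifies the orbits with the geodesics of the Finsler metric (\ref{finsler}). From this description we obtained the exact range of radii and the number of orbits of constant latitude. For unequal spins we proved that the precession map is globally invertible, and so classified the closed orbits of non-constant latitude. The same balls give the hypershadow, the capture region of massive particles and the mean capture cross-section in closed form. Our arguments use $a+b<1$, and we have not treated the extremal case, in which the metric (\ref{finsler}) is no longer smooth.

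\end{document}
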